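\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mfr}{\mathcal{M}^{\mathrm{fr}}}
\newcommand{\cond}{\mathfrak{c}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Spec}{Spec}

\title[The symplectic Graber--Harris--Starr theorem for towers]{A short proof of Tian's symplectic Graber--Harris--Starr theorem}
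\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Tian showed that whether a fibration over a curve has a non-zero Gromov--Witten invariant in a section class is decided by its generic fiber. He also showed that such an invariant exists if the base is $\PP^1$ and the generic fiber is an iterated fibration in rational curves and surfaces. We give short proofs of both statements. The first follows from one torus localization, and the second from an estimate for the least degree of a curve through many general points. We use no weak factorization, no relative invariants or degeneration formula, and no minimal model theory beyond surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety is \emph{rationally connected} when two general points of it lie on a rational curve. Graber, Harris and Starr \cite{GHS} proved that a family of such varieties over a curve has a section. Koll\'ar \cite{KolUni} and Ruan \cite{Ruan} showed that Gromov--Witten invariants detect uniruledness, and one expects them to detect rational connectedness too. With this in mind, Tian \cite{Tian} asked the following.

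\begin{ques}
Does a rationally connected fibration over a curve have a non-zero Gromov--Witten invariant in a section class?
\end{ques}

The terms have the same meaning here as in \cite[\S 2.3]{Tian}. A \emph{section class} of $X\to C$ is a class in $H_2(X,\ZZ)$ of degree one over $C$, and Gromov--Witten invariants may contain descendants. Cohomology has rational coefficients. As in \cite{Tian}, rationally connected varieties are smooth and projective by definition.

\begin{defn}
Let $B$ be a smooth complex projective variety with function field $K$, and let $V$ be a smooth projective variety over $K$. A \emph{model} of $V$ is a smooth complex projective variety $X$ with a morphism $X\to B$ whose generic fiber is $V$. We call $V$ a \emph{tower} if there are dominant morphisms
\[
V=V_n\to V_{n-1}\to\dots\to V_0=\Spec K
\]
whose generic fibers are geometrically rationally connected of dimension at most $2$.
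\end{defn}

Our purpose is to give simple proofs of Tian's two theorems on this question.

\begin{thm}[{\cite[Theorem 1.9]{Tian}}]\label{thm:generic}
Let $X\to C$ and $X'\to C$ be two models of the same variety over the function field of a smooth projective curve. Then $X$ has a non-zero Gromov--Witten invariant in a section class if and only if $X'$ has one. The least genus of such an invariant is the same for both.
\end{thm}

\begin{thm}[{\cite[Theorem 1.11]{Tian}}]\label{thm:section}
Every model $X\to\PP^1$ of a tower has a non-zero genus $0$ Gromov--Witten invariant in a section class.
\end{thm}

In \cite{Tian}, Theorem \ref{thm:generic} is reduced to smooth blow-ups by weak factorization \cite{AKMW}. It is then deduced from the degeneration formula and the correspondence of Hu, Li and Ruan \cite{HLR} between absolute and relative invariants. For Theorem \ref{thm:section}, the relative minimal model program is run at each level of the tower. The resulting Mori fiber spaces are restricted to curves, with control of singularities and discrepancies, so that the enumerative theorem for terminal del Pezzo fibrations \cite[Theorem 4.1]{TianRC} applies. Lehmann and Tanimoto \cite[\S 11]{LT} have extended that last theorem. Wu and Zhou \cite{WZ} recently combined it with weak factorization and Iritani's blow-up theorem \cite{Iri} to obtain two-point non-vanishing for all rationally connected threefolds. We know of no other proof of Theorem \ref{thm:generic} or of Theorem \ref{thm:section}.

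We replace these ingredients with two observations.

\begin{enumerate}
\item If one model dominates another, both are fixed divisors of a $\CC^*$-action on a single smooth variety, and we can make the normal bundle of either one positive. If only one of them had non-zero invariants, an invariant of least degree would give a pole in the localization formula that nothing cancels. No other term of the formula has to be computed.
\item In a del Pezzo fibration, the least degree of a curve in a section class through $m$ general points is at most $2m+O(1)$. So for infinitely many $m$ the $m$-th point raises the degree by less than $3$. For large such $m$, all components of all curves of least degree are free. If the generic fiber has Picard number one, this works on any smooth model, whatever its special fibers are.
\end{enumerate}

We prove both over a base of arbitrary dimension, and Theorem \ref{thm:section} then follows by induction on the dimension of the fiber.

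\begin{rem}
Several ideas are borrowed. The variety in (1) is a twist of W\l odarczyk's birational cobordism \cite{Wlo}, in the form constructed in \cite[\S 2]{AKMW}. Twisting a master space by an ample line bundle, so that localization gives a recursion on the degree, is the method of Fan \cite{Fan} for projective bundles. Related master spaces are used for hypersurfaces in \cite{FL} and for smooth blow-ups in \cite{Iri,LY}. What we add is that a vanishing statement needs no information about the other fixed components, so that an arbitrary birational morphism can be treated in one step. In (2), minimizing the degree through very general points goes back to \cite{KolUni,Ruan}, and the smoothing of combs to \cite{KMM}. The use of many constraints to exclude a bounded family of sections comes from \cite[\S 4]{TianRC}. The plan of lifting an enumerative count one level at a time is that of \cite{Tian}.
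\end{rem}

\begin{rem}
The induction gives a lifting statement over a general base, Theorem \ref{thm:lift}. The paper \cite{Tian} has two further results, Theorems 1.14 and 1.16 there, in which the lifted invariant has point insertions. We do not treat those.
\end{rem}

\section{Comparison of models via virtual localization}

In this section $B$ is a smooth projective variety, $U\subset B$ is a dense open subset, and $g\ge0$ is an integer. Every structure morphism to $B$ is denoted by $p$.

\subsection{Invariants over a condition}

\begin{defn}\label{def:condition}
A \emph{condition} $\cond=(b;a_1,\dots,a_k)$ on $B$ consists of a non-zero class $b\in H_2(B,\ZZ)$ and classes $a_i\in H^{2*}(B)$. Let $X$ be a smooth projective variety over $B$. An \emph{invariant of $X$ over $\cond$} is a number
\begin{equation}\label{eq:inv}
\int_{[\Mbar_{h,n}(X,\beta)]^{\vir}}\ \prod_{i=1}^k \ev_{\nu(i)}^*p^*a_i\ \prod_{j=1}^n\psi_j^{d_j}\,\ev_j^*\gamma_j ,
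\end{equation}
where $h\le g$, $p_*\beta=b$, $\gamma_j\in H^*(X)$, and $\nu\colon\{1,\dots,k\}\to\{1,\dots,n\}$ is any map.

We say that $\cond$ is \emph{unbreakable over $U$} if the $a_i$ are the classes of algebraic cycles $A_i$ with the following property. Every stable map to $B$ of genus at most $g$ and class $b$ that meets all the $A_i$ has exactly one non-contracted component, and the image of this component meets $U$.
\end{defn}

For example, if $B$ is a curve, $b=[B]$ and $k=0$, then $\cond$ is unbreakable for all $g$ and $U$. The invariants over $\cond$ are then the invariants of genus at most $g$ in section classes.

We shall use two properties of the first product in \eqref{eq:inv}.
\begin{enumerate}
\item[(a)] It vanishes on a family of maps none of which meets all the $p^{-1}(A_i)$, because its factors are supported on closed sets with empty intersection.
\item[(b)] Suppose that, in a family, the marking $\nu(i)$ lies on a connected subcurve that is contracted in $B$ and is attached to the rest of the curve at a node $q$. Then $p\circ\ev_{\nu(i)}=p\circ\ev_q$, so the insertion $p^*a_i$ can be moved to $q$.
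\end{enumerate}

For a line bundle $N$ on $X$ we write $\mathbf N=R\pi_*f^*N$, where $\pi$ is the universal curve over $\Mbar_{h,n}(X,\beta)$ and $f$ is the universal map. We need only the shape of the Grothendieck--Riemann--Roch formula for $\mathbf N$ \cite[Appendix 1]{CG}. It expresses $\ch_l(\mathbf N)\cap[\Mbar_{h,n}(X,\beta)]^{\vir}$ as a sum of push-forwards from $\Mbar_{h,n}(X,\beta)$, from $\Mbar_{h,n+1}(X,\beta)$, and from the spaces of maps with a chosen node. In each case the virtual class is capped with a polynomial in the classes $\psi$ and $\ev^*c_1(N)$ at the markings and at the branches of the node.

\begin{lem}\label{lem:twist}
Let $\cond$ be unbreakable over $U$, let $H$ be ample on $X$, and let $d\le\infty$. Suppose that the integrals \eqref{eq:inv} with $H\cdot\beta<d$ all vanish. Then they still vanish when the integrand is multiplied by a product of classes $\ch_l(\mathbf N)$.
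\end{lem}

\begin{proof}
We use induction on the number of factors $\ch_l(\mathbf N)$, and apply the formula above to one of them. Under the map forgetting a marking, $\mathbf N$ pulls back to $\mathbf N$. The class $\psi_j^e$, for $e\geq 1$, pulls back to $\psi_j^e-s_{j*}\psi_j^{e-1}$, where $s_j$ is the $j$-th section. So the terms of the first two kinds vanish by induction.

On a space of maps with a chosen node $q$, the class $\mathbf N$ is the corresponding class of the curve normalized at $q$, minus $\ev_q^*N$. The splitting axiom replaces the node by two markings carrying the K\"unneth components of the diagonal. If $q$ is non-separating, we get integrals of genus $h-1$, which vanish by induction. If $q$ separates $\beta$ into $\beta_1+\beta_2$, the term vanishes by (a) unless one side, say the second, is contracted in $B$. In that case we move all the $p^*a_i$ to the first side by (b), and then split. Each resulting product has a factor of class $\beta_1$, which vanishes by induction.
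\end{proof}

\subsection{The cobordism}

\begin{lem}\label{lem:W}
Let $\mu\colon X'\to X$ be a morphism of smooth projective varieties dominating $B$ that is an isomorphism over $U$. Let $Y$ be either $X$ or $X'$. There is a smooth projective variety $W$, with a $\CC^*$-action and an invariant morphism to $B$, such that:
\begin{enumerate}
\item $X$ and $X'$ are embedded over $B$ as components of the fixed locus, and all other components lie over $B\setminus U$;
\item the normal bundle $N$ of $Y$ is a line bundle of weight one, and $N\cdot\beta\ge g$ for every effective class $\beta$ on $Y$ with $p_*\beta\neq0$;
\item every class in $H^*(Y)\subset H^*_{\CC^*}(Y)$ is the restriction of a class in $H^*_{\CC^*}(W)$, and $H_2(Y,\ZZ)\to H_2(W,\ZZ)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
The morphism $\mu$ is the blow-up of an ideal $I\subset\OO_X$ that is trivial over $U$ \cite[Theorem II.7.17 and Exercise II.7.11(c)]{Har}. Write $I\OO_{X'}=\OO_{X'}(-E)$. Take a line bundle $L$ on $X$ with the scaling action, and compactify it by a section at infinity. Blow up the ideal generated by $I$ and the ideal of the zero section. Let $W$ be an equivariant projective resolution of the result that is an isomorphism over the smooth locus \cite[3.9.1 and 3.36]{KolRes}.

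The section at infinity is a copy of $X$. It has a neighborhood in $W$ equal to the total space of $L^{-1}$. If $t$ is a local fiber coordinate on $L$ and $u$ is a non-zero local section of $I$, the chart of the blow-up defined by $u$ has coordinate ring $\OO_X[I/u][t/u]$. These charts glue to the total space of $\mu^*L(-E)$ over $X'$, which is therefore an open subset of $W$. Nothing has changed over $U$, so (1) holds.

Let $\Lambda$ be ample on $B$. If $Y=X$, take $L=p^*\Lambda^{-g}$ and invert the action. If $Y=X'$, take $L=L_0\otimes p^*\Lambda^{g}$ with $I\otimes L_0$ globally generated, so that $\mu^*L_0(-E)$ is nef. This gives (2).

The total space of $N$ is open in $W$. Let $G\subset W\times Y$ be the closure of the graph of the projection $N\to Y$. It is invariant, and it meets $Y\times Y$ transversally in the diagonal. So the correspondence $[G]$ gives a right inverse of $H^*_{\CC^*}(W)\to H^*_{\CC^*}(Y)$ and a left inverse of $H_2(Y,\ZZ)\to H_2(W,\ZZ)$. This gives (3).
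\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}

Two models of the same variety are isomorphic over a dense open subset of the base. By the example after Definition \ref{def:condition}, Theorem \ref{thm:generic} is thus a special case of the following.

\begin{prop}\label{prop:model}
Let $X$ and $X'$ be smooth projective varieties dominating $B$ that are isomorphic over $U$, and let $\cond$ be unbreakable over $U$. Then $X$ has a non-zero invariant over $\cond$ if and only if $X'$ has one.
\end{prop}

\begin{proof}
By comparing both with a resolution of the closure of the graph, we may assume that the isomorphism extends to a morphism $X'\to X$. Suppose that one of the two, $Y$, has a non-zero invariant over $\cond$ and that the other, $Y^-$, has none. Take $W$ and $N$ as in Lemma \ref{lem:W}, and an ample divisor $H$ on $W$.

Among the non-zero invariants of $Y$ over $\cond$ with homogeneous insertions, choose one with $H\cdot\beta$ minimal. Write it as $\int_{[\Mbar_{h,n}(Y,\beta)]^{\vir}}\omega$. Extending the $\gamma_j$ by Lemma \ref{lem:W}(3) gives an equivariant class $\tilde\omega$ on $\Mbar_{h,n}(W,\beta)$. Let $\lambda$ be the equivariant parameter. The virtual localization formula \cite{GP} states that
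\begin{equation}\label{eq:loc}
\int_{[\Mbar_{h,n}(W,\beta)]^{\vir}}\tilde\omega\ =\ \sum_{\Phi}\int_{[\Phi]^{\vir}}\frac{\tilde\omega|_\Phi}{e(N^{\vir}_\Phi)},
\end{equation}
where $\Phi$ runs over the connected components of the fixed locus. The left side lies in $\QQ[\lambda]$.

By (a), a component $\Phi$ contributes only if it contains a map $f\colon D\to W$ meeting all the $p^{-1}(A_i)$. Exactly one component of $D$ is then not contracted in $B$. Its image in $W$ is invariant, and it is not an orbit closure because orbits are contracted in $B$. So it lies in a fixed component $Z$ of $W$. Its image in $B$ meets $U$, so $Z$ is $Y$ or $Y^-$.

Let $D_0$ be the connected component of $f^{-1}(Z)$ containing this curve, and let $\beta_0\in H_2(Z,\ZZ)$ be its class. The closure $D'$ of $D\setminus D_0$ is contracted in $B$ and meets $D_0$ in nodes $q_1,\dots,q_r$. The branch of $D'$ at $q_j$ covers an orbit closure. Hence the smoothing of $q_j$ has non-zero weight, and the decomposition $D=D_0\cup D'$ persists over $\Phi$. Once the $q_j$ are ordered, the fixed maps having such a decomposition form a disjoint union of fiber products
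\[
M_0\times_{Z^r}\Phi',\qquad M_0=\Mbar_{h_0,n_0+r}(Z,\beta_0),\quad h_0\le h,\quad p_*\beta_0=b .
\]
Here $\Phi'$ is a component of the fixed locus in a space of possibly disconnected stable maps to $W$, and parametrizes $f|_{D'}$. As usual, the normalization sequence at the $q_j$ identifies the virtual class of this locus with $\Delta_{Z^r}^!([M_0]^{\vir}\times[\Phi']^{\vir})$, and its virtual normal bundle with
\[
\mathbf N_{Z/W}+N^{\vir}_{\Phi'}+\sum_{j=1}^r\bigl(T_{q_j}D_0\otimes T_{q_j}D'-\ev_{q_j}^*N_{Z/W}\bigr),
\]
where the first term is taken on $M_0$. (See \cite[\S 4]{GP}, and \cite{MM} for general actions.)

Move the insertions $p^*a_i$ from $D'$ to the nodes by (b). Then expand the inverse Euler class in $\lambda^{-1}$, insert the K\"unneth decomposition of the diagonal, and integrate over $\Phi'$. The contribution of $M_0\times_{Z^r}\Phi'$ becomes a $\QQ[\lambda^{\pm1}]$-linear combination of integrals \eqref{eq:inv} for $Z$ and $\beta_0$, with additional factors $\ch_l(\mathbf N_{Z/W})$. By Lemma \ref{lem:twist} it vanishes if $Z=Y^-$. It also vanishes if $Z=Y$ and $D'\neq\emptyset$, since then $H\cdot\beta_0<H\cdot\beta$.

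Only the maps into $Y$ remain, and they have class $\beta$ in $Y$ by Lemma \ref{lem:W}(3). The degree of $\omega$ is already the virtual dimension of $\Mbar_{h,n}(Y,\beta)$, and $\mathbf N$ has rank $N\cdot\beta+1-h$. So the right side of \eqref{eq:loc} is
\[
\int_{[\Mbar_{h,n}(Y,\beta)]^{\vir}}\frac{\omega}{e(\mathbf N)}
=\lambda^{-(N\cdot\beta+1-h)}\int_{[\Mbar_{h,n}(Y,\beta)]^{\vir}}\omega .
\]
Since $N\cdot\beta\ge g\ge h$, this is not a polynomial in $\lambda$, a contradiction.
\end{proof}

\section{Proof of the main theorem}

From now on $g=0$. A non-constant map $u\colon\PP^1\to Y$ to a smooth projective variety is \emph{free} if $u^*T_Y$ is globally generated. We use the following standard facts.

\begin{enumerate}
\item[(F1)] There is a countable union of proper closed subsets of $Y$ that contains every non-free rational curve. A free curve has anticanonical degree at least $2$, and its deformations cover a dense subset of $Y$. If the rational curves of an irreducible family pass through a fixed point and cover a dense subset of $Y$, their anticanonical degree is at least $\dim Y+1$ \cite[II.3]{Kol}.
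\item[(F2)] The stable maps whose non-contracted components are all free form an open substack $\Mfr\subset\Mbar_{0,n}(Y,\beta)$. It is smooth of the expected dimension, and the maps with singular domain form a divisor in it. This holds because $H^1(f^*T_Y)=0$ for such maps; see \cite[II.7]{Kol}.
\item[(F3)] A fibration over $\PP^1$ with smooth projective total space and rationally connected general fiber has a section \cite{GHS}, and therefore a section through a general point \cite{KMM}, \cite[IV.6.10]{Kol}. We need this only for fibers of dimension at most $2$.
\end{enumerate}

\subsection{Rigid conditions}

A \emph{constraint} of codimension $c$ on $B$ is a list of $c$ base point free linear systems. A \emph{member} is an intersection of one divisor from each system, and the \emph{class} of the constraint is the product of the classes of these divisors. Constraints can be pulled back. We use Bertini's theorem in its weakest form: under a morphism to $B$ from a pure-dimensional stack of finite type, the preimage of a general member is empty or of pure codimension $c$. Only countably many constructible conditions on members will occur, and \emph{very general} means generic with respect to all of them.

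\begin{defn}
Let $\mcA_1,\dots,\mcA_k$ be constraints on $B$ with classes $a_1,\dots,a_k$. The condition $(b;a_1,\dots,a_k)$, together with these constraints, is \emph{rigid} if for very general members $A_i$ the set
\[
T=\bigcap_{i}\ev_i^{-1}(A_i)\subset\Mbar_{0,k}(B,b)
\]
is finite and non-empty, and consists of free maps with domain $\PP^1$.
\end{defn}

This is a variant of Tian's notion of an enumerative invariant. For example, the class $[\PP^1]$ on $\PP^1$, with no constraints, is rigid.

\begin{lem}\label{lem:rigid}
Let $\cond=(b;a_1,\dots,a_k)$ be rigid.
\begin{enumerate}
\item The invariant $\langle a_1,\dots,a_k\rangle^B_{0,b}$ is positive.
\item Given countably many proper closed subsets of $B$, for very general $A_i$ no curve of $T$ lies in any of them. In particular, $\cond$ is unbreakable over every dense open subset of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
By Bertini, $T$ is a proper intersection of Cartier divisors in the smooth stack $\Mfr$. The invariant is the sum of the local intersection numbers, which are positive. The maps with image in a given proper closed subset are nowhere dense in $\Mfr$, so $T$ misses them by Bertini. Finally, a stable map of class $b$ meeting all the $A_i$ is obtained from a point of $T$ by forgetting the markings, so it has a single component.
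\end{proof}

\subsection{Conic and del Pezzo fibrations}

\begin{prop}\label{prop:fano}
Let $\cond=(b;a_1,\dots,a_k)$ be a rigid condition on $B$. Let $p\colon Y\to B$ be a model of a conic, or of a del Pezzo surface of Picard number one over $K(B)$. Then $Y$ has a rigid condition of the form $(\beta;p^*a_1,\dots,p^*a_k,a'_1,\dots,a'_l)$ with $p_*\beta=b$.
\end{prop}

\begin{proof}
Let $r\in\{1,2\}$ be the relative dimension, and let $H$ and $\Lambda$ be very ample on $Y$ and $B$ respectively. The generic fiber has Picard number one. So there are a dense open set $U\subset B$ and a rational number $\kappa>0$ such that $p$ is smooth over $U$ and $H|_F\equiv-\kappa K_F$ on every fiber $F$ over $U$. The \emph{degree} of a curve will mean its $H$-degree divided by $\kappa$. For curves in fibers over $U$ this is the anticanonical degree, both in the fiber and in $Y$.

Let $\mcP$ be the constraint on $Y$ formed by $p^*|\Lambda|$ and $r$ copies of $|H|$. Choose very general members $A_1,\dots,A_k$ of the given constraints. Let $\varphi_1,\dots,\varphi_t\colon\PP^1\to B$ be the maps in $T$, and let $\Gamma$ be the union of their images. The sets $\Gamma\cap A_i$ are finite, because $T$ is finite. Now choose very general members $P_1,P_2,\dots$ of $\mcP$. By Lemma \ref{lem:rigid}(2) and (F1), the following holds.
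\begin{enumerate}
\item[$(*)$] Each set $P_i\cap p^{-1}(\Gamma)$ is finite, and every rational curve through one of its points is free. The images of these sets in $B$ lie in $U$, are pairwise disjoint, and miss $A_1,\dots,A_k$.
\end{enumerate}

Call an unmarked genus $0$ stable map to $Y$ a \emph{comb} if its class maps to $b$ and it meets all the $p^{-1}(A_i)$. Its projection to $B$ stabilizes to one of the $\varphi_j$. So it consists of a lift of $\varphi_j$, the \emph{handle}, and of disjoint trees attached to the handle and lying in fibers of $p$, the \emph{teeth}. Let $d(m)$ be the least degree of a comb meeting $m$ very general members of $\mcP$.

\medskip\noindent
\emph{Step 1. There is a constant $c$ such that $d(m)\le rm+c$ for all $m$.}

Pull $Y$ back by $\varphi_1$, and let $Z\to\PP^1$ be a resolution of the dominating component that is an isomorphism over $\varphi_1^{-1}(U)$. A fiber $F$ over $U$ is $\PP^1$, or $\PP^1\times\PP^1$, or $\PP^2$ blown up in at most eight points. So it contains a rational curve on which $T_F$ restricts to $\OO(s)^{\oplus r}$ with $s>0$: take $\PP^1$ itself, the diagonal, or a general plane conic, with $s=2,2,3$. This curve is free in $Z$, so vertical curves of the same splitting type cover a dense open subset of $Z$. By (F3) and (F1), some free section $\sigma_0$ meets this subset.

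Attach $\ell$ such curves to $\sigma_0$ in distinct fibers, and mark $s$ points on each. By (F2) the marked curve deforms to a marked section $\sigma$. The bundle $T_{Z/\PP^1}$, twisted down by the markings, is trivial on the attached curves and globally generated on $\sigma_0$. So it has no $H^1$, and by semicontinuity $H^1(\sigma^*T_{Z/\PP^1}(-s\ell))=0$. Hence deformations of $\sigma$ pass through $s\ell$ general points of $Z$. By properness, any $s\ell$ points of $Z$ lie on a stable map of the same class. Mapping to $Y$ gives $d(s\ell)\le\deg\sigma_0+rs\ell$. As $d$ is non-decreasing, the claim follows.

\medskip\noindent
\emph{Step 2. For some $m$, every comb of degree $d(m)$ meeting $P_1,\dots,P_m$ has only free components.}

The lifts of $\varphi_1,\dots,\varphi_t$ of degree at most $c$ form a scheme $Q$ of finite type, which does not depend on the $P_i$. By Step 1 we can choose a positive integer $m>\dim Q$ with
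\[
d(m)-d(m-1)<r+1 .
\]
Consider a tooth of a comb of degree $d(m)$ meeting $P_1,\dots,P_m$. It meets one of these, since otherwise deleting it would lower the degree. By $(*)$ it meets only one. Deleting it therefore leaves a comb of degree at least $d(m-1)$, so the tooth has degree less than $r+1$. By $(*)$, its non-contracted components have positive integer degrees, and one of them is free and so has degree at least $2$. Thus there are no teeth if $r=1$. If $r=2$, each tooth has one non-contracted component, and by stability no other. It is a free curve of degree $2$, and hence birational onto its image.

If the handle meets some $P_i$, it is free by $(*)$. Suppose it does not. Then $r=2$ and there are at least $m$ teeth, so the handle has degree at most $d(m)-2m\le c$ and belongs to $Q$. By (F1), the rational curves of degree $2$ through a given point of a fiber over $U$ do not cover a dense subset of that fiber. So for a fixed element of $Q$, the members of $\mcP$ joined to it by such a curve are not dense among all members. The $m$-tuples of members that are all joined to one element of $Q$ therefore have codimension at least $m-\dim Q>0$. This contradicts the choice of $P_1,\dots,P_m$.

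\medskip\noindent
\emph{Step 3. Cutting down to finitely many curves.}

Let $\beta$ be the class of one of the combs in Step 2. Let $T'\subset\Mbar_{0,k+m}(Y,\beta)$ be the locus where the markings map to $p^{-1}(A_1),\dots,p^{-1}(A_k),P_1,\dots,P_m$. It is proper and non-empty, and it lies in $\Mfr$ by Step 2. By Bertini it has pure dimension equal to the expected dimension, say $e$.

Only finitely many points of $T'$ have a given image in $Y$. Indeed, the handle lifts one of the $\varphi_j$, and the teeth are birational onto their images. The nodes and markings have finitely many possible positions. No two markings lie over the same point of the handle, by the rigidity of $\cond$ and by $(*)$, so contracted components carry no moduli. Hence the image of $T'$ in the Chow variety of curves in the projective space of $|H|$ is a projective scheme of dimension $e$. Meeting a linear subspace of codimension $2$ is a linear condition on the Chow form. So any $e$ such subspaces are met by a curve of $T'$.

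Now add $e$ markings, each with the constraint $(|H|,|H|)$. For very general members the resulting locus in $\Mbar_{0,k+m+e}(Y,\beta)$ is non-empty, lies in $\Mfr$, and has expected dimension $0$. By Bertini it is finite and misses the divisor of singular domains. This is the required rigid condition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:section}}

Theorem \ref{thm:section} is the case $B=\PP^1$, $b=[\PP^1]$, $k=0$ of the following.

\begin{thm}\label{thm:lift}
Let $\cond$ be a rigid condition on a smooth projective variety $B$, and let $V$ be a tower over $K=K(B)$. Then every model of $V$ has a non-zero genus $0$ invariant over $\cond$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:rigid}(2) and Proposition \ref{prop:model}, it is enough to find one model with such an invariant. We use induction on $\dim V$, for all $B$ at once. If $\dim V=0$, then $B$ itself is a model and Lemma \ref{lem:rigid}(1) applies.

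Otherwise, let $i$ be the least index with $\dim V_i>0$. Then $V_{i-1}=\Spec K$, so $V_i$ is a conic or a smooth projective geometrically rational surface over $K$. Such a surface has a birational morphism either to a del Pezzo surface of Picard number one or to a conic bundle over a conic \cite[Theorem 1]{Isk}. In every case there is a morphism $V_i\to S$, where $S$ is a conic or a del Pezzo surface of Picard number one, whose generic fiber is a point or a conic. The generic fiber of $V\to S$ is then a tower over $K(S)$ of dimension less than $\dim V$.

Choose a model $Y\to B$ of $S$, and let $\cond'$ be the rigid condition on $Y$ given by Proposition \ref{prop:fano}. Take any model of $V$ and resolve its rational map to $Y$. Since $V\to S$ is a morphism, this can be done without changing the generic fiber over $B$. We obtain a model $X'$ of $V$ with a morphism $X'\to Y$. By the induction hypothesis, applied over the base $Y$, the variety $X'$ has a non-zero genus $0$ invariant over $\cond'$. Its class maps to $b$, and its insertions include the pull-backs of $a_1,\dots,a_k$. So it is an invariant over $\cond$.
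\end{proof}

\begin{rem}
The invariant in Theorem \ref{thm:section} can be taken without descendants. The divisor equation and the topological recursion relations write a genus $0$ descendant invariant of class $\beta$ as a linear combination of products of primary invariants, whose effective classes add up to $\beta$. If $\beta$ is a section class, each product has a factor in a section class.
\end{rem}

\end{document}
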